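\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\coker{\operatorname{coker}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\HH{{\mathcal H}}
\def\e{{\mathbf e}}
\def\wt{\widetilde}

\begin{document}

\title{On the reduction number of the Ratliff-Rush filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rossi and Swanson asked whether the reduction number of the Ratliff-Rush filtration of an ideal is at most the reduction number of the ideal. We show that the answer is negative in every Cohen-Macaulay local ring of dimension at least three. In fact, every graded module of finite length concentrated in positive degrees occurs as $\bigoplus \wt{I^n}/I^n$ for an $\mm$-primary ideal $I$ of reduction number at most two. A version for maximal ideals disproves a conjecture of Miranda-Neto and Queiroz. For monomial ideals having a reduction generated by pure powers, we find the sharp bound.
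\end{abstract}
\maketitle

\section*{Introduction}

Let $(A,\mm)$ be a Cohen-Macaulay local ring of dimension $d\ge 1$ with infinite residue field $k$, and let $I$ be an $\mm$-primary ideal. The Ratliff-Rush filtration of $I$ consists of the ideals
$$\wt{I^n}=\bigcup_{t\ge 0} I^{n+t}:I^t,\qquad n\ge 0.$$
One has $\wt{I^n}=I^n$ for $n\gg0$ \cite{RR}, so the graded module
$$\HH(I):=\bigoplus_{n\ge1}\wt{I^n}/I^n$$
has finite length. A minimal reduction $J$ of $I$ gives two reduction numbers:
\begin{align*}
r_J(I)&:=\min\{m\ge0|\ I^{n+1}=JI^n \text{ for all } n\ge m\},\\
\wt r_J(I)&:=\min\{m\ge0|\ \wt{I^{n+1}}=J\wt{I^n} \text{ for all } n\ge m\}.
\end{align*}

The associated graded ring of the Ratliff-Rush filtration has positive depth. For this reason the filtration often replaces the powers of $I$ in the study of Hilbert coefficients and of Castelnuovo-Mumford regularity (see e.g. \cite{Ro, RTT}). The number $r_J(I)$ is found by checking equalities of ideals until one holds, whereas $\wt r_J(I)$ involves the whole filtration. Rossi and Swanson \cite[Question 4.6]{RS} asked whether the first controls the second.

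\medskip
\noindent{\bf Question}. {\it Does the inequality $\wt r_J(I)\le r_J(I)$ always hold?}
\medskip

The answer is yes if $d\le 2$; see \cite[Section 4]{RS} and \cite{Ma1}. In higher dimension the obstacle is that Ratliff-Rush closure need not commute with reduction modulo a superficial element. We refer to \cite{MS, SY} for work on reduction numbers in dimension three and on the case where it does commute.

A related problem concerns the maximal ideal. For a minimal reduction $J$ of $\mm$, the third Dao number $\mathfrak d_3(J)$ is the least $t\ge0$ such that $J\mm^{n+1}:\mm=J\mm^n$ for all $n\ge t$. Miranda-Neto and Queiroz \cite{MQ} connected this number with the Ratliff-Rush filtration of $\mm$. They conjectured that $\mathfrak d_3(J)=r_J(\mm)$ whenever $d\ge2$, and proved this for $d=2$. See \cite{MQT} for recent work on Dao numbers of reductions.

We settle both problems in the negative. Our starting point is the counter-example of D. T. Trung \cite{Tr} to a conjecture of Eisenbud and Ulrich. There, membership in $\wt{I^n}$ is tested separately against the powers of each generator of a minimal reduction, and this reveals an element of $\wt{I^n}\setminus I^n$ which the fiber ring does not detect. We use the same test in the opposite direction. We prescribe a module over a polynomial ring whose variables correspond to the generators of the reduction, and build an ideal whose Ratliff-Rush filtration computes the finite length part of this module. The additional generators of the ideal are nilpotent in the fiber ring, which keeps the reduction number small.

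Section 1 recalls the membership test and shows that, in at least three variables, the finite length part of a linearly presented module is arbitrary.

Section 2 contains the main result, Theorem \ref{main}. In every Cohen-Macaulay local ring of dimension $d\ge3$, the module $\HH(I)$ is subject to no restriction other than having finite length, even among ideals of reduction number at most two. In particular, for every $s\ge2$ there is an ideal $I$ with $r_J(I)=2$ and $\wt r_J(I)=s$ for all minimal reductions $J$.

Section 3 gives the analogous result for maximal ideals of reduction number three, and with it a counter-example to the conjecture of Miranda-Neto and Queiroz.

Section 4 treats monomial ideals in $d$ variables having a reduction $J$ generated by pure powers. With $r=r_J(I)$, we prove
$$\wt r_J(I)\le\max\{r,\ 1+\lfloor d(r-2)/2\rfloor\},$$
and we show that this bound is attained whenever it exceeds $r$.

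The earlier constructions closest to ours are the examples of Goto, Nishida and Ozeki \cite{GNO} and of Ozeki and Rossi \cite{OR}. In those examples, which live in specially constructed rings, a Sally module or a variant of it is an ideal generated by variables. The rings of Section 3 are modeled on those of \cite{OR}.

\section{Ratliff-Rush filtration and linear presentations}

Throughout, $S=A[T_1,\ldots,T_d]$ has the standard grading. For a graded $S$-module $M$ we put $\Gamma(M)=H^0_{S_+}(M)$. If $J=(X_1,\ldots,X_d)$ is a reduction of $I$, we view $\HH(I)$ as a graded $S$-module on which $T_j$ acts as multiplication by $X_j$.

The following well-known test is the one used in \cite[Section 2]{Tr}, where it is attributed to Sally \cite{Sa2}.

\begin{Lemma}\label{test}
Let $J=(X_1,\ldots,X_d)$ be a reduction of $I$. Then $u\in\wt{I^n}$ if and only if there is $t\ge0$ such that $uX_j^t\in I^{n+t}$ for $j=1,\ldots,d$.
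\end{Lemma}

\begin{proof}
The condition is clearly necessary. If it holds, then $uJ^{dt}\subseteq I^{n+dt}$. With $r=r_J(I)$ we get $uI^{dt+r}=uJ^{dt}I^r\subseteq I^{n+dt+r}$.
\end{proof}

We also need two standard facts on parameter ideals.

\begin{Lemma}\label{par}
Let $J=(X_1,\ldots,X_d)$ be a parameter ideal and let $J\subseteq I\subseteq L$ be ideals. Then:

\noindent (i) $\bigoplus_{n\ge0}J^nL/J^nI\cong (L/I)\otimes_AS$ as graded $S$-modules.

\noindent (ii) $J^nL:X_1=J^{n-1}L$ for $n\ge1$. In particular, if $L^2=JL$, then $\wt{L^n}=L^n$ for all $n$.
\end{Lemma}

\begin{proof}
Since $X_1,\ldots,X_d$ is a regular sequence, $\bigoplus J^n/J^{n+1}=(A/J)[T_1,\ldots,T_d]$. Here $J^nL/J^{n+1}$ consists of the forms of degree $n$ with coefficients in $L/J$, and likewise for $I$. This gives (i). If $uX_1\in J^nL$, then $u\in J^{n-1}$. The class of $u$ in $J^{n-1}/J^n$ has coefficients in $L/J$ because its product with $T_1$ does. This gives (ii).
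\end{proof}

For comparison with what follows, we recall why the question has a positive answer in small dimension.

\begin{Proposition}[\cite{RS, Ma1}]\label{dim2}
If $d\le2$, then $\wt r_J(I)\le r_J(I)$.
\end{Proposition}

\begin{proof}
Let $d=2$, and write $J=(a,b)$ with $b$ superficial for $I$. Then $\wt{I^{n+1}}:b=\wt{I^n}$ for all $n$. Let $n\ge r_J(I)$ and $u\in\wt{I^{n+1}}$. For large $t$ we have $ua^t\in J^{t+1}I^n\subseteq a^{t+1}I^n+(b)$. Hence $u=av+bv'$ with $v\in I^n$, and $v'\in\wt{I^{n+1}}:b=\wt{I^n}$. For $d=1$ the same argument gives $u\in aI^n$.
\end{proof}

We call a graded $S$-module $M$ {\it linearly presented} if
$$M\cong (V\otimes_AS)/(\rho_1,\ldots,\rho_q),\qquad \rho_i=\sum_{j=1}^d v_{ij}\otimes T_j,$$
where $V$ is an $A$-module of finite length, placed in degree $0$, and $v_{ij}\in V$. We allow $\rho_i=0$, so we may always take $q\ge1$.

\begin{Theorem}\label{linear}
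Assume $d\ge3$. Let $N$ be a graded $S$-module of finite length with $N_n=0$ for $n<0$, and let $\mathfrak q$ be an $\mm$-primary ideal with $\mathfrak qN=0$. Then there is a linearly presented module $M$ with $\mathfrak qM=0$ and $\Gamma(M)\cong N$.
\end{Theorem}

\begin{proof}
Put $P=S/\mathfrak qS$. We first embed $N$ in a module generated in degree $0$. Write $N=F/Z$ with $F=\bigoplus_{i=1}^pP(-a_i)$ and $a_i\ge0$. Embed $F$ in $P^p$ by multiplying the $i$-th summand by $T_1^{a_i}$, and put $M'=P^p/Z$. There is an exact sequence
$$0\to N\to M'\to\bigoplus_{i=1}^pP/(T_1^{a_i})\to0.$$
Multiplication by $T_2$ is injective on the last module, so $\Gamma(M')=N$.

Next we replace the relations of higher degree by linear ones. For $e\ge2$, let $G_1^{(e)}$ be the free $P$-module with one basis element, of degree $1$, for each monomial $\mu$ of degree $e-1$ in $T_1,\ldots,T_d$. Consider the map
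$$\varphi_e:G_1^{(e)}\to G_0^{(e)},\qquad (c_\mu)_\mu\mapsto\big(T_jc_{\nu T_i}-T_ic_{\nu T_j}\big)_{\nu,\ i<j},$$
where $\nu$ runs over the monomials of degree $e-2$ and $G_0^{(e)}$ is free with basis in degree $0$. This is the transpose of the usual presentation of $(T_1,\ldots,T_d)^{e-1}$.

Any two monomials of degree $e-1$ are linked by a chain of exchanges $\nu T_i\leftrightarrow\nu T_j$. So $(c_\mu)_\mu$ lies in $\ker\varphi_e$ if and only if the Laurent polynomial $c=c_\mu/\mu$ is independent of $\mu$. In that case $cT_1^{e-1}$ and $cT_2^{e-1}$ belong to $P$, hence $c\in P$. Thus $\ker\varphi_e$ is freely generated by the vector $(\mu)_\mu$, and
$$0\to P(-e)\to G_1^{(e)}\to G_0^{(e)}\to\coker\varphi_e\to0$$
is exact. Since $d\ge3$, we have $H^i_{S_+}(P)=0$ for $i\le2$. It follows that $\Gamma(\coker\varphi_e)=0$.

Fix finitely many homogeneous generators of $Z$. Let $M''$ be the quotient of $P^p$ by those of degree at most $1$. Write each remaining generator $z$, of degree $e\ge2$, as $z=\sum_\mu\mu z_\mu$, where $\deg\mu=e-1$ and $z_\mu\in P^p$ has degree $1$. Let $\varphi:G_1\to G_0$ be the direct sum of the maps $\varphi_{\deg z}$, one for each such $z$. Let $\psi:G_1\to M''$ send the basis element indexed by $(z,\mu)$ to the class of $z_\mu$. Then $\psi(\ker\varphi)$ is generated by the classes of the elements $z$, so $M''/\psi(\ker\varphi)=M'$.

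Define
$$M=\coker\big((\psi,\varphi):G_1\to M''\oplus G_0\big).$$
This $P$-module has generators of degree $0$ and relations of degree at most $1$, so it is linearly presented with $V=M_0$. The exact sequence
$$0\to M'\to M\to\coker\varphi\to0$$
shows that $\Gamma(M)=\Gamma(M')=N$.
\end{proof}

\section{The case of reduction number two}

In this section $A$ is any Cohen-Macaulay local ring of dimension $d\ge3$. We show that every linearly presented module measures the difference between the powers of two ideals of $A$.

\begin{Proposition}\label{realize}
Let $M$ be a linearly presented $S$-module. There are a parameter ideal $J=(X_1,\ldots,X_d)$ and proper ideals $K$ and $L$ such that, with $I=J+K$:

\noindent (i) $I\subseteq L$, $L^2=JL$ and $K^3\subseteq\mm J^3$;

\noindent (ii) $\bigoplus_{n\ge1}L^n/I^n\cong M(-1)$ as graded $S$-modules.
\end{Proposition}

\begin{proof}
Let $V$, $v_{ij}$ and $\rho_1,\ldots,\rho_q$ be as in the definition.

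We start by writing $V$ as a quotient of two ideals. Choose a system of parameters $x_1,\ldots,x_d$ annihilating $V$, and let $V$ be generated by $p\ge1$ elements. Put
$$\fa=(x_1,x_2)^{p-1}+(x_3,\ldots,x_d),\qquad \fc=(x_1,x_2)^{p}+(x_3,\ldots,x_d).$$
Then $\fa/\fc$ is free of rank $p$ over $A/(x_1,\ldots,x_d)$. Hence we may identify $V$ with $\fa/\fb$ for some ideal $\fb$ with $\fc\subseteq\fb\subseteq\fa$. Choose a system of parameters $y_1,\ldots,y_d$ in $\fb$, and lift each $v_{ij}$ to $b_{ij}\in\fa$.

Put $h=6q+3$, and read the indices of the $y_j$ modulo $d$. Define
$$X_j=y_j^{2h+2},\qquad z=(y_1\cdots y_d)^{2h},\qquad
u_{i,j}=(y_1\cdots y_d)^h\,y_j^{h+1}\,y_{j+1}^{2i}\,y_{j+2}^{-2i}$$
for $1\le j\le d$ and $0<|i|\le q$. The indices $j,j+1,j+2$ are distinct. After collecting exponents, $z$ and the $u_{i,j}$ are monomials in $y_1,\ldots,y_d$ in which every exponent is at least $h-2q\ge2$. Let $J=(X_1,\ldots,X_d)$. These monomials multiply as follows.

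\smallskip
(a) $u_{i,j}u_{-i,j}=zX_j$.

(b) Every other product of two of them, squares included, lies in $J^2$.

(c) Every product of three of them lies in $\mm J^3$.
\smallskip

\noindent Formula (a) is immediate. For (b) we need two exponents that are at least $2h+2$. If one factor is $z$, all exponents qualify. In $u_{i,j}u_{i',j'}$ with $j\ne j'$, the exponents of $y_j$ and $y_{j'}$ qualify. In $u_{i,j}u_{i',j}$ with $i+i'\ne0$, the exponent of $y_j$ is $4h+2$, and one of $y_{j+1},y_{j+2}$ has exponent $2h+2|i+i'|$. For (c), every exponent is at least $3(h-2q)=2h+3$, and $d\ge3$.

For $i=1,\ldots,q$ put
$$f_i=\sum_{j=1}^du_{i,j},\qquad g_i=\sum_{j=1}^db_{ij}u_{-i,j},\qquad \sigma_i=\sum_{j=1}^d zb_{ij}X_j,$$
and define
$$K=z\fb+(f_1,\ldots,f_q,g_1,\ldots,g_q),\qquad I=J+K,\qquad L=I+z\fa.$$
By (a) and (b) we have $f_ig_i\equiv\sigma_i$ modulo $J^2$, while all other products of two of the elements $z,f_i,g_i$ lie in $J^2$. Therefore
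$$I^2=JI+(\sigma_1,\ldots,\sigma_q).$$
Since $\sigma_i\in JL$, the same computation gives $L^2=JL$. By (c) we have $K^3\subseteq\mm J^3$. This proves (i), and also shows that $I^3=JI^2$. Consequently
\begin{equation}\label{powers}
L^n=J^{n-1}L,\qquad I^n=J^{n-1}I+J^{n-2}(\sigma_1,\ldots,\sigma_q)\qquad(n\ge2).
\end{equation}

Multiplication by $z$ gives a surjection $\fa/\fb\to L/I$. We claim that it is injective. Both $X_j$ and $u_{i,j}$ are multiples of $y_j^{2h+1}$, so
$$I\subseteq z\fb+(y_1^{2h+1},\ldots,y_d^{2h+1}).$$
As $y_1,\ldots,y_d$ is a regular sequence,
$$(y_1^{2h+1},\ldots,y_d^{2h+1}):z=(y_1,\ldots,y_d)\subseteq\fb.$$
Hence $I:z=\fb$, which proves the claim.

Lemma \ref{par}(i) now identifies $\bigoplus_{n\ge0}J^nL/J^nI$ with $V\otimes_AS$. Under this identification the class of $\sigma_i$ in $JL/JI$ is $\rho_i$. So (ii) follows from \eqref{powers}.
\end{proof}

\begin{Theorem}\label{main}
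Let $(A,\mm)$ be a Cohen-Macaulay local ring of dimension $d\ge3$. Let $N=\bigoplus_{n\ge1}N_n$ be any graded $S$-module of finite length. Then there is an $\mm$-primary ideal $I$ with a minimal reduction $(X_1,\ldots,X_d)$ such that
$$\bigoplus_{n\ge1}\wt{I^n}/I^n\cong N$$
as graded $S$-modules, and $I^3=QI^2$ for every reduction $Q$ of $I$.
\end{Theorem}

\begin{proof}
By Theorem \ref{linear} there is a linearly presented module $M$ with $\Gamma(M)\cong N(1)$. Let $J,K,I,L$ be given by Proposition \ref{realize}.

If $u\in\wt{I^n}$ with $n\ge1$, then $uX_1^t\in I^{n+t}\subseteq L^{n+t}$ for some $t$. So $u\in L^n$ by Lemma \ref{par}(ii). By Lemma \ref{test}, an element of $L^n$ lies in $\wt{I^n}$ exactly when its class in $\bigoplus L^n/I^n\cong M(-1)$ is annihilated by a power of each $T_j$. Hence $\HH(I)\cong\Gamma(M)(-1)\cong N$.

Now let $Q$ be a reduction of $I$. The fiber ring $F(I)=\bigoplus I^n/\mm I^n$ has dimension $d$. The image of $K$ in $I/\mm I$ generates a nilpotent ideal of $F(I)$, because $K^3\subseteq\mm I^3$. The quotient by this ideal has dimension $d$ and is generated by the classes of $X_1,\ldots,X_d$, so it is a polynomial ring over $k$. In this ring the image of $Q$ is a space of linear forms generating an ideal of height $d$. It is therefore the space of all linear forms. By Nakayama's lemma $I=Q+K$. Thus
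$$I^3=QI^2+K^3\subseteq QI^2+\mm I^3,$$
and so $I^3=QI^2$.
\end{proof}

We can now answer the question of Rossi and Swanson.

\begin{Corollary}\label{answer}
Let $A$ be a Cohen-Macaulay local ring of dimension $d\ge3$, and let $s\ge2$. There is an $\mm$-primary ideal $I$ such that $\wt{I^n}\ne I^n$ exactly for $n=s$, and
$$r_J(I)=2,\qquad \wt r_J(I)=s$$
for every minimal reduction $J$ of $I$.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{main} to $N=k(-s)$. Then $r_J(I)\le2$. Equality holds by Lemma \ref{par}(ii), since $\HH(I)\ne0$. For $n\ge s$ we have
$$\wt{I^{n+1}}=I^{n+1}=JI^n\subseteq J\wt{I^n}\subseteq\wt{I^{n+1}}.$$
On the other hand, $J\wt{I^{s-1}}=JI^{s-1}\subseteq I^s\subsetneq\wt{I^s}$.
\end{proof}

In view of Proposition \ref{dim2}, the inequality $\wt r_J(I)\le r_J(I)$ holds for all $\mm$-primary ideals of a given Cohen-Macaulay local ring if and only if the ring has dimension at most two. By Lemma \ref{par}(ii), no counter-example has reduction number less than two.

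\begin{Remark}{\rm
Theorem \ref{main} also rules out two natural shortcuts for computing the filtration when $d\ge3$.

First, take $N=\bigoplus_nk(-n)^{c_n}$. We see that the lengths of the modules $\wt{I^n}/I^n$ can form any finitely supported sequence $(c_n)_{n\ge1}$, with $r_J(I)\le2$. In particular, the conditions $r_J(I)=2$ and $\wt I=I$ do not force all powers of $I$ to be Ratliff-Rush closed. Thus neither this implication nor the inequality $\wt r_J(I)\le r_J(I)$, which are studied in \cite{Ma2} and \cite{Ma1} respectively, is valid without a restriction on the dimension.

Second, take $N=\big(S/(\mm S+S_+^{\,t})\big)(-1)$ with $t\ge1$. A generator of $N$ is represented by an element $u\in\wt I$ with $uX_1^{t-1}\notin I^t$. So $\wt I\ne I^t:I^{t-1}$. Hence the number of colon operations needed to reach $\wt I$, which is bounded in \cite{RTT} in terms of the regularity of the Rees algebra, has no bound in terms of the reduction number.}
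\end{Remark}

\section{The case of maximal ideals}

If $r_J(\mm)\le2$, then the associated graded ring of $\mm$ is Cohen-Macaulay \cite{Sa1}, and so $\HH(\mm)=0$. Also, $\HH(\mm)$ always vanishes in degree one. We show that reduction number three already allows arbitrary behavior in the remaining degrees.

\begin{Theorem}\label{maximal}
Let $d\ge3$, and let $N=\bigoplus_{n\ge2}N_n$ be a nonzero graded module of finite length over $k[T_1,\ldots,T_d]$. There is a $d$-dimensional Cohen-Macaulay local $k$-algebra $(B,\mm)$, with a minimal reduction $(X_1,\ldots,X_d)$ of $\mm$, such that $\HH(\mm)\cong N$ and $r_J(\mm)=3$ for every minimal reduction $J$ of $\mm$.
\end{Theorem}

\begin{proof}
Let $R=k[[X_1,\ldots,X_d]]$, with maximal ideal $\nn$. By Theorem \ref{linear}, applied to $R$ and $\mathfrak q=\nn$, there is a module
$$M=k[T_1,\ldots,T_d]^p/(\rho_1,\ldots,\rho_q)$$
with $\deg\rho_i=1$ and $\Gamma(M)\cong N(2)$. Put $W=R^p$. Let $\sigma_i\in\nn W$ be obtained from $\rho_i$ by substituting $X_j$ for $T_j$, and let $\Sigma=\sum_iR\sigma_i$. Consider the free $R$-module
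$$B=R\oplus K,\qquad K=\bigoplus_{i=1}^q(Ra_i\oplus Rb_i)\oplus W.$$
Define a commutative $R$-bilinear product on $B$, with identity $1\in R$, by
$$a_i^2=b_i,\qquad a_ib_i=\sigma_i,$$
all other products of basis elements of $K$ being zero. A product of three basis elements of $K$, bracketed in either way, equals $\sigma_i$ if all three are $a_i$, and is zero otherwise. So the product is associative, and
$$K^2=\bigoplus_iRb_i\oplus\Sigma,\qquad K^3=\Sigma,\qquad K^4=0.$$
Thus $B$ is a local ring with maximal ideal $\mm=\nn B+K$. It is Cohen-Macaulay of dimension $d$ because it is finite and free over $R$.

For $n\ge2$ we obtain
$$\mm^n=\nn^n\oplus\bigoplus_i(\nn^{n-1}a_i\oplus\nn^{n-2}b_i)\oplus W_n,$$
where $W_2=\nn W$ and $W_n=\nn^{n-1}W+\nn^{n-3}\Sigma$ for $n\ge3$. Note that $W_n\subseteq\nn^{n-2}W$ and
$$\bigoplus_{n\ge2}\nn^{n-2}W/W_n\cong M(-2).$$
The test of Lemma \ref{test} can be applied to each summand separately. Since $\nn^{m+t}:X_1^t=\nn^m$, only the summand $W$ contributes to $\HH(\mm)$, and the $W$-component of $\wt{\mm^n}$ lies in $\nn^{n-2}W$. Hence $\HH(\mm)\cong\Gamma(M)(-2)\cong N$.

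Let $J$ be a minimal reduction of $\mm$. The maximal ideal of the regular ring $B/K$ has no proper reduction, so $\mm=J+K$. As $K^4=0$, we get $\mm^4=J\mm^3$. Finally $r_J(\mm)\ge3$ because $\HH(\mm)\ne0$.
\end{proof}

\begin{Corollary}\label{dao}
For all $d\ge3$ and $s\ge4$ there is a $d$-dimensional Cohen-Macaulay local ring $(B,\mm)$ such that
$$r_J(\mm)=3,\qquad \wt r_J(\mm)=\mathfrak d_3(J)=s$$
for every minimal reduction $J$ of $\mm$. In particular, the conjecture of Miranda-Neto and Queiroz fails in every dimension $d\ge3$.
\end{Corollary}

\begin{proof}
Take $N=k(-s)$ in Theorem \ref{maximal}. The equality $\wt r_J(\mm)=s$ follows as in Corollary \ref{answer}. For $n\ge3$, the condition $J\mm^{n+1}:\mm=J\mm^n$ reads $\mm^{n+2}:\mm=\mm^{n+1}$. It holds for $n\ge s$, since then $\wt{\mm^{n+1}}=\mm^{n+1}$. It fails for $n=s-1$, since $\mm\,\wt{\mm^s}\subseteq\wt{\mm^{s+1}}=\mm^{s+1}$ and $\wt{\mm^s}\ne\mm^s$.
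\end{proof}

\begin{Remark}{\rm
The inequality of Rossi and Swanson also fails for maximal ideals of Gorenstein rings. Let $B$ be as in Corollary \ref{dao}, with canonical module $\omega$. The idealization $B'=B\ltimes\omega$ is Gorenstein, and the powers of its maximal ideal $\mm'$ are $\mm^n\oplus\mm^{n-1}\omega$. Hence $r_{JB'}(\mm')\le4$. By Lemma \ref{test}, the first component of the Ratliff-Rush closure of $(\mm')^n$ is $\wt{\mm^n}$. So $\wt r_{JB'}(\mm')\ge s$.}
\end{Remark}

\section{The case of monomial ideals}

In this section $I$ is a monomial ideal of $k[x_1,\ldots,x_d]$, $d\ge2$, having a reduction $J=(X_1,\ldots,X_d)$ in which $X_j$ is a power of $x_j$. This class contains the ideals considered in \cite[Section 2]{Tr}. All ideals involved are primary to $(x_1,\ldots,x_d)$, so the reduction numbers are unchanged by localization. The ideals $\wt{I^n}$ are monomial.

For $\gamma\in\NN^d$ we write $X^\gamma=X_1^{\gamma_1}\cdots X_d^{\gamma_d}$ and $|\gamma|=\gamma_1+\cdots+\gamma_d$. The unit vectors are denoted by $\e_1,\ldots,\e_d$.

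In contrast with Corollary \ref{answer}, here $\wt r_J(I)$ is bounded in terms of $d$ and $r_J(I)$.

\begin{Theorem}\label{bound}
With $r=r_J(I)$, we have
$$\wt r_J(I)\le\max\Big\{r,\ 1+\Big\lfloor\frac{d(r-2)}2\Big\rfloor\Big\}.$$
\end{Theorem}

\begin{proof}
Let $n>r$, and let $u$ be a monomial in $\wt{I^n}\setminus J\wt{I^{n-1}}$. Write $u=wX^m$ with $m\in\NN^d$ and $w$ a monomial outside $J$. Put $i=n-|m|$. Since $u\notin J^n$, we have $i\ge1$. The set
$$E=\{\gamma\in\NN^d|\ wX^\gamma\in I^{|\gamma|+i}\}$$
satisfies $E+\NN^d=E$. If $\gamma\in E$ and $|\gamma|+i>r$, then $wX^\gamma\in JI^{|\gamma|+i-1}$, so $\gamma-\e_j\in E$ for some $j$. Thus every minimal element $\gamma$ of $E$ has $|\gamma|\le r-i$. Also $m\notin E$, because $I^n=JI^{n-1}\subseteq J\wt{I^{n-1}}$.

By Lemma \ref{test}, $m+t\e_j\in E$ for all $j$ and large $t$. Choose a minimal element $\gamma^{(j)}$ of $E$ with $\gamma^{(j)}\le m+t\e_j$. Since $m\notin E$, we have $\gamma^{(j)}_j\ge m_j+1$.

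For each $l$ there is $j\ne l$ with $\gamma^{(j)}_l=m_l$. Indeed, otherwise $m_l\ge1$ and $m-\e_l+t\e_j\in E$ for all $j$ and large $t$. Lemma \ref{test} would then give $u/X_l\in\wt{I^{n-1}}$, a contradiction.

Adding up all coordinates of the vectors $\gamma^{(j)}$, we get
$$d(r-i)\ge\sum_{j=1}^d|\gamma^{(j)}|\ge2|m|+d.$$
Hence $n=|m|+i\le i+d(r-i-1)/2\le1+d(r-2)/2$.
\end{proof}

The bound exceeds $r$ exactly when $(d-2)(r-2)\ge4$. It is attained in all these cases.

\begin{Theorem}\label{sharp}
Let $d,r\ge3$ with $(d-2)(r-2)\ge4$. There is a monomial ideal $I$ of $k[x_1,\ldots,x_d]$, with a reduction $J=(x_1^D,\ldots,x_d^D)$, such that
$$r_J(I)=r,\qquad\wt r_J(I)=1+\Big\lfloor\frac{d(r-2)}2\Big\rfloor>r.$$
\end{Theorem}

\begin{proof}
For $1\le j\le d$ put $m_j=\lfloor(r-2)/2\rfloor$ if $j$ is odd, and $m_j=\lceil(r-2)/2\rceil$ if $j$ is even. From now on indices are read modulo $d$. Then $m_j+m_{j+1}\le r-2$ for all $j$, and $|m|=\lfloor d(r-2)/2\rfloor$. Put
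$$n=|m|+1,\qquad\tau=3r^2,\qquad D=(r+1)\tau,\qquad X_j=x_j^D.$$
Choose integers $\theta_j$ with
\begin{equation}\label{theta}
3r(m_j+1)+r<\theta_j\le3r(m_j+1)+2r
\end{equation}
such that all the numbers
$$\beta_j=\frac{D-\theta_{j+1}+m_{j+1}}{m_j+2}$$
are integers. This is possible because \eqref{theta} allows $r$ consecutive values and $m_j+2\le r$. Note that $r<\theta_j<\tau$, and hence $\beta_j\ge\tau$.

Define vectors $\phi_j,\psi_j\in\ZZ^d$ by the following table.
$$\begin{array}{c|ccc}
 &\text{coordinate } j&\text{coordinate } j+1&\text{other coordinates}\\ \hline
\phi_j&-3r&\beta_j&\tau\\
\psi_j&1&-1&\tau
\end{array}$$
Then $f_j=X_jx^{\phi_j}$ and $g_j=X_{j+1}x^{\psi_j}$ are monomials. Let
$$I=J+(f_1,\ldots,f_d,g_1,\ldots,g_d).$$
A product of $t$ of these generators has the form $X^\alpha x^\varepsilon$, where $|\alpha|=t$ and $\varepsilon$ is the sum of the vectors $\phi_j,\psi_j$ that occur. It lies in $J^t$ as soon as $\sum_i\lfloor\varepsilon_i/D\rfloor\ge0$.

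\smallskip
We first show that $r_J(I)\le r$. The only vectors in the table whose $l$-th coordinate is less than $\tau$ are $\phi_l,\psi_l,\psi_{l-1}$, and these coordinates are $-3r,1,-1$. So a product of two distinct monomials among the $f_j,g_j$ lies in $J^2$, unless it is $f_lg_l$ or $f_lg_{l-1}$ for some $l$. The exceptional pairs form a cycle of length $2d$, which contains no triangle.

Consider $f_l^ag_l^b$ and $f_l^ag_{l-1}^b$ with $a+b=r+1$. In both cases $\varepsilon$ has at most one negative coordinate, and that coordinate is at least $-D$. Moreover $\varepsilon_{l+2}=D$ in the first case, and $\varepsilon_{l+1}\ge D$ in the second. So these products lie in $J^{r+1}$.

It follows that every product of $t$ generators of $I$ is divisible by a product of $t$ generators in which the factors other than $X_1,\ldots,X_d$ are
\begin{equation}\label{reduced}
f_l^ag_l^b\quad\text{or}\quad f_l^ag_{l-1}^b,\qquad a,b\ge0,\ a+b\le r.
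\end{equation}
In particular $I^{r+1}=JI^r$.

\smallskip
Next put $w=\prod_ix_i^{D-\theta_i}$ and $u=wX^m$. We show that $u\in\wt{I^n}$. The monomial $f_j^{m_j+2}g_j^{m_{j+1}}$ divides $wX_j^{m_j+1}X_{j+1}^{m_{j+1}}$. For the exponent of $x_j$ this follows from $\theta_j\le3r(m_j+2)-m_{j+1}$. For $x_{j+1}$ it is the definition of $\beta_j$. For any other variable $x_i$ it follows from $r\tau\le D-\theta_i$. Hence $uX_j\in I^{|m|+2}=I^{n+1}$ for every $j$, and Lemma \ref{test} applies.

\smallskip
Finally, suppose that $u\in J\wt{I^{n-1}}$. Since $w\notin J$, there is $j$ with $m_{j+1}\ge1$ and $u/X_{j+1}\in\wt{I^{n-1}}$. For large $t$ we then have
$$wX^\gamma\in I^{|\gamma|+1},\qquad\text{where }\gamma=m-\e_{j+1}+t\e_j.$$
So $wX^\gamma$ is divisible by a product $X^\alpha x^\varepsilon$ of $|\gamma|+1$ generators as in \eqref{reduced}. This means that
\begin{equation}\label{div}
D(\alpha_i-\gamma_i)\le D-\theta_i-\varepsilon_i\qquad\text{for all } i.
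\end{equation}
For $i\ne l$ we have $\varepsilon_i\ge-r>-\theta_i$, so $\alpha_i\le\gamma_i$. Since $\varepsilon_l>-D$, we also have $\alpha_l\le\gamma_l+1$. As $|\alpha|=|\gamma|+1$, it follows that $\alpha=\gamma+\e_l$.

Now \eqref{div} for $i=l$ gives $\theta_l\le-\varepsilon_l\le3ra+r$. By \eqref{theta}, $a\ge m_l+2$. Thus $\gamma_l=\alpha_l-1\ge a-1>m_l$, which forces $l=j$. Then \eqref{div} for $i=j+1$ gives
$$\varepsilon_{j+1}\le D-\theta_{j+1}=(m_j+2)\beta_j-m_{j+1}\le a\beta_j-m_{j+1}.$$
Each factor $f_j$, $g_{j-1}$, $g_j$ contributes $\beta_j$, $\tau$, $-1$ respectively to $\varepsilon_{j+1}$. So $g_j$ occurs at least $m_{j+1}$ times. Hence $\gamma_{j+1}=\alpha_{j+1}\ge m_{j+1}$, contrary to the definition of $\gamma$.

We have shown that $r_J(I)\le r$ and $\wt r_J(I)\ge n$. By Theorem \ref{bound}, both are equalities.
\end{proof}

Thus, for monomial ideals of this kind in $d\ge3$ variables and of reduction number $r$, the inequality of Rossi and Swanson always holds if and only if $(d-2)(r-2)<4$. In three variables it first fails at $r=6$.

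\begin{Example}{\rm
For $d=3$ and $r=6$ we have $m_j=2$, $\tau=108$ and $D=756$, and we may take $\theta_j=62$ and $\beta_j=174$. This gives $J=(x^{756},y^{756},z^{756})$ and
\begin{align*}
I=J+(&x^{738}y^{174}z^{108},\ x^{108}y^{738}z^{174},\ x^{174}y^{108}z^{738},\\
&xy^{755}z^{108},\ x^{108}yz^{755},\ x^{755}y^{108}z)
\end{align*}
in $k[x,y,z]$. Here $r_J(I)=6$ and $\wt r_J(I)=7$. The monomial $(xyz)^{2206}$ lies in $\wt{I^7}$ but not in $J\wt{I^6}$.}
\end{Example}

\end{document}
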